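\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cp}{\ddot{\C}}
\newcommand{\slt}{\mathfrak{sl}(2)}
\newcommand{\cat}{\mathscr{C}}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\qd}{\mathsf{d}}
\newcommand{\RT}{\mathsf{F}}
\newcommand{\Ev}{\mathsf{Z}}
\newcommand{\Nr}{\mathsf{N}}
\newcommand{\qn}[1]{\{#1\}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title[Non semi-simple spin invariants from blow-ups]
{Non semi-simple $\slt$ spin invariants from blow-ups alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

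\begin{abstract}
Blanchet, Costantino, Geer and Patureau-Mirand defined quantum invariants of
$3$-manifolds with a colored link and a $\C/2\Z$-spin structure. We give a
short proof that these invariants are well defined. It uses blow-ups and no
handle slides. Surgery components of integral degree are avoided with an
auxiliary link whose color depends on a parameter. When the parameter tends to
zero, this link contributes a non zero scalar which does not depend on its
position in the surgery diagram.
\end{abstract}

\maketitle

\section*{Introduction}

The unrolled quantum group of $\slt$ at $q=e^{i\pi/r}$ gives invariants of
closed $3$-manifolds which extend the link invariants of \cite{ADO,GPT}. They
were constructed in \cite{CGP1} when $4$ does not divide $r$, for manifolds
carrying a cohomology class. The case where $4$ divides $r$ is the subject of
\cite{BCGP}, where the class is replaced by a $\C/2\Z$-spin structure. In both
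papers the surgery formula makes sense only for \emph{computable}
presentations, in which no surgery component has integral degree. The
difficulty is that a sequence of Kirby moves joining two computable
presentations usually passes through non computable ones.

The proof in \cite{BCGP}, modeled on \cite{CGP1}, uses five moves, and takes
the invariance under handle slides from \cite{CGP1}. A birth move creates a
component with a simple projective color. Two meridians with rationally
independent colors are attached to it and slid over the surgery link to keep
all degrees non integral. At the end they are slid back to their place. The
later and more general treatments \cite{DR,GHP} of the cohomological case also
rest on handle slides.

Here we prove the main theorem of \cite{BCGP} using only blow-ups, for which
invariance is a Gauss sum. We add an auxiliary link $J$, colored by the
difference of two $r$-dimensional modules of highest weights $t$ and $t-2$.
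Threading $J$ through each new surgery component makes every presentation in
the sequence computable for small $t\neq0$. At $t=0$ this color is equivalent
to the difference of two one dimensional modules, so $J$ contributes a scalar
that depends only on the values of the spin structure on $J$. Hence $J$ never
has to be brought back. We need no handle slide, no fusion rule and no birth
move. Independence of the orientations and of the choice of Kirby colors comes
out of the same argument.

The results we quote are the theorem of Kirby, Fenn and Rourke, and the facts on
modules and link invariants listed in Subsection \ref{SS:cat}. Several ideas are
borrowed. Working with blow-ups alone goes back to \cite{RT} and, with spin
structures, to \cite{KM}. The unknotting argument of Subsection \ref{SS:remove}
is that of \cite{FR}. Auxiliary knots with generic colors come from
\cite{CGP1,BCGP}, and the Gauss sum in Proposition \ref{P:gauss} is the one
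computed in \cite{BCGP}. Continuity in the colors and specialization to
reducible modules were used in \cite{CGP2} to recover colored Jones
polynomials. To our knowledge, using such a limit to prove invariance is new.

\section{Spin structures and colored links}

Manifolds are smooth and oriented, and diffeomorphisms preserve orientations.
Links are framed and oriented. The letter $M$ denotes a closed connected
$3$-manifold. The definitions in this section follow \cite{BCGP}.

\subsection{$\C/2\Z$-spin structures}
A \emph{$\C/2\Z$-spin structure} on a $3$-manifold $X$ is a class $\sigma$ in the
first cohomology of its oriented frame bundle, with coefficients in $\C/2\Z$,
which is non zero on the fiber. These structures form an affine space over
$H^1(X;\C/2\Z)$. We call $\sigma$ \emph{integral} if its values lie in
$\Z/2\Z$. A knot $\gamma\subset X$ lifts to the frame bundle, so it has a value
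$\sigma(\gamma)\in\C/2\Z$. This value is $1$ if $\gamma$ bounds a disc and is
framed by it.

Suppose that $X$ is the complement of a link $\Gamma$. The \emph{degree} of a
component $A$ of $\Gamma$ is $c(A)=\sigma(m_A)+1$, where $m_A$ is its meridian
with the disc framing. If $\Gamma\subset S^3$ and $\gamma$ has framing number
$\fr(\gamma)$, then
\begin{equation}\label{E:sigma}
 \sigma(\gamma)=1+\fr(\gamma)+\sum_{A\subset\Gamma}c(A)\lk(\gamma,A)
 \quad\text{in }\C/2\Z.
\end{equation}
Indeed, the spin structure $\sigma_0$ of $S^3$ satisfies
$\sigma_0(\gamma)=1+\fr(\gamma)$: both sides equal $1$ on the $0$-framed unknot,
are unaffected by crossing changes, and change by $1$ when a twist is added.
The class $\sigma-\sigma_0\in H^1(S^3\setminus\Gamma;\C/2\Z)$ takes the value
$c(A)$ on $m_A$, which gives \eqref{E:sigma}.

Now let $\Gamma=L\cup K$, let $S^3(L)$ be the result of surgery on $L$, and let
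$\sigma$ be defined on $S^3(L)\setminus K$. The parallel $\ell_i$ of a component
$L_i$ bounds a disc in the filling torus, so $\sigma(\ell_i)=1$. By
\eqref{E:sigma} this reads
\begin{equation}\label{E:char}
 \fr(L_i)\,c(L_i)+\sum_{A\neq L_i}c(A)\lk(L_i,A)=\fr(L_i)
 \quad\text{in }\C/2\Z.
\end{equation}
Note also that if $\sigma$ is not integral, then some component of $L\cup K$ has
non integral degree. Otherwise $\sigma-\sigma_0$ would be integral on
$S^3\setminus(L\cup K)$, and every loop of $S^3(L)\setminus K$ can be pushed
into this subset.

\subsection{Colored links}\label{SS:cat}
Fix a positive multiple $r$ of $4$. Put $q^z=e^{i\pi z/r}$,
$\qn z=q^z-q^{-z}$ and $\Cp=(\C\setminus\Z)\cup r\Z$. Let $\cat$ be the category
of finite dimensional weight modules over unrolled quantum $\slt$. Its objects
are vector spaces with operators $E,F,H$ such that $H$ is diagonalizable and
\[
 [H,E]=2E,\quad [H,F]=-2F,\quad [E,F]=\frac{q^H-q^{-H}}{\qn1},\quad E^r=F^r=0 .
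\]
A module has \emph{degree} $c\in\C/2\Z$ if all its weights lie in $c$. Degrees
add under tensor product and change sign under duality. For every
$\alpha\in\C$, the module $V_\alpha$ has basis $v_0,\dots,v_{r-1}$ and action
\begin{equation}\label{E:V}
 Hv_j=(\alpha+r-1-2j)v_j,\quad
 Ev_j=\frac{\qn j\qn{j-\alpha}}{\qn1^2}v_{j-1},\quad Fv_j=v_{j+1},
\end{equation}
where $v_{-1}=v_r=0$. It has degree $\alpha+1$. When $\alpha\in\Cp$ it is simple
and is called \emph{typical}, and we set $\qd(\alpha)=-r\qn\alpha/\qn{r\alpha}$,
extended by continuity to $r\Z$. We use the following facts.

\begin{enumerate}
\item[(C1)] \cite[Section 2]{CGP3} The category $\cat$ is ribbon, with pivot
$q^{(1-r)H}$ and $R$-matrix
\[
 q^{H\otimes H/2}\sum_{n=0}^{r-1}\frac{\qn1^{2n}}{\qn1\qn2\cdots\qn n}\,
 q^{n(n-1)/2}E^n\otimes F^n .
\]
We write $\RT$ for its Reshetikhin--Turaev functor and $\theta$ for its twist.

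\item[(C2)] \cite[Section 5]{CGP3} A module of non integral degree is a direct
sum of typical modules.

\item[(C3)] \cite{GPT} Let $\Gamma\subset S^3$ be a $\cat$-colored link having a
typical color $V_\alpha$. Open a component with this color to get a
$(1,1)$-tangle $T$, and write $\RT(T)=\langle T\rangle\Id$. Then
$\RT'(\Gamma)=\qd(\alpha)\langle T\rangle$ is an isotopy invariant of $\Gamma$
and does not depend on the component opened.

\item[(C4)] \cite{GPT,CGP3} Let $\alpha,\beta\in\Cp$. A positive twist acts on
$V_\alpha$ by $\theta_\alpha=q^{(\alpha^2-(r-1)^2)/2}$. A $0$-framed positive
meridian colored by $V_\beta$ acts on $V_\alpha$ by
$-rq^{\alpha\beta}/\qd(\alpha)$.
\end{enumerate}

We allow formal linear combinations of modules as colors, and extend $\RT$ and
$\RT'$ multilinearly. Two such combinations will be used.

\begin{defi}[Kirby color and auxiliary color]
For $x\in\C\setminus\Z$ and $t\in\C$ put
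\[
 \Omega_x=\sum_{k=1}^{r/2}\qd(x+2k-1)\,[V_{x+2k-1}],\qquad
 \omega_t=[V_{t+1-r}]-[V_{t-1-r}].
\]
Their terms have degree $x$ and $t$ respectively.
\end{defi}

\begin{prop}\label{P:gauss}
Let $\eps=\pm1$ and $x\in\C\setminus\Z$, and let $W$ have degree $1-\eps x$. A
positive meridian with framing $\eps$ and color $\Omega_x$ acts on $W$ by
$\Delta_\eps\theta_W^{-\eps}$, where
\[
 \Delta_\eps=\frac{1+\eps i}{2}\,r^{3/2}q^{-3\eps/2}.
\]
\end{prop}

\begin{proof}
Both operators are natural in $W$. By (C2) we may therefore take $W=V_\alpha$
with $\alpha\equiv-\eps x$ modulo $2$. The indices occurring in $\Omega_x$ are
then $-\eps(\alpha+n)$, where $n$ runs over $r/2$ consecutive odd integers. The
functions $\qd$ and $\theta$ are even, we have
$\qd(\alpha+n)/\qd(\alpha)=-\qn{\alpha+n}/\qn\alpha$, and $q^{(r-1)^2}=q$. By
(C4), the action of the meridian multiplied by $\theta_\alpha^\eps$ is
\[
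 \sum_n\qd(\alpha+n)\,\theta_{\alpha+n}^\eps\theta_\alpha^\eps\,
 \frac{-rq^{-\eps\alpha(\alpha+n)}}{\qd(\alpha)}
 =\frac{rq^{-\eps}}{\qn\alpha}\sum_n
 \bigl(q^{\alpha+n}-q^{-\alpha-n}\bigr)q^{\eps n^2/2}.
\]
Put $n\pm\eps=2j$, so that $q^{\pm n+\eps n^2/2}=q^{-\eps/2}q^{2\eps j^2}$. Since
$4$ divides $r$, the number $q^{2\eps j^2}=e^{2i\pi\eps j^2/r}$ has period $r/2$
in $j$. Its sum over a period is half of the Gauss sum $(1+\eps i)\sqrt r$. The
factor $\qn\alpha$ cancels, and $\Delta_\eps$ remains.
\end{proof}

\begin{rem}
The constants $\Delta_\pm$ are the factors by which $\RT'$ changes under a
stabilization with framing $\pm1$. This is the role of
$\Delta_\pm^{\mathsf{Spin}}$ in \cite{BCGP}. The sum displayed there under the
name $\Delta_+^{\mathsf{Spin}}$ contains inverse twists, and its value
$\frac{1-i}2(rq)^{3/2}$ is our $\Delta_-$. That value is restated later in
\cite{BCGP} without the factor $\frac12$. We use the values computed above.
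\end{rem}

\begin{prop}\label{P:omega}
Let $\Gamma\subset S^3$ be a link whose components $A$ are colored by modules of
degrees $c(A)$, at least one of them typical. Let $J$ be any knot in
$S^3\setminus\Gamma$, colored by $\omega_0$. Then
\[
 \RT'(\Gamma\cup J)=(1-e^{-2i\pi s})\,\RT'(\Gamma),
 \qquad s=\sum_{A\subset\Gamma} c(A)\lk(J,A).
\]
\end{prop}

\begin{proof}
Let $\unit$ and $\tau$ be the one dimensional modules of weights $0$ and $-2r$.
By \eqref{E:V}, the map $v_j\mapsto v_{j+1}$ is a morphism $V_{-1-r}\to V_{1-r}$.
Its kernel is spanned by $v_{r-1}$ and its cokernel by $v_0$, so there is an
exact sequence
\begin{equation}\label{E:exact}
 0\to\tau\to V_{-1-r}\to V_{1-r}\to\unit\to0 .
\end{equation}
Color $J$ by a module $V$. Open both $J$ and a component of $\Gamma$ with typical
color $V_\alpha$. The resulting tangle gives an endomorphism $g_V$ of
$V_\alpha\otimes V$. It is natural in $V$, because a morphism can be slid along
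the strand $J$. Closing this strand again shows that $\RT'(\Gamma\cup J)$ is
$\qd(\alpha)/r$ times the ordinary trace of $(\Id\otimes q^{(1-r)H})g_V$. These
operators form an endomorphism of the exact complex obtained by tensoring
\eqref{E:exact} with $V_\alpha$, so the alternating sum of their traces is zero.
Thus we may replace $\omega_0$ by $[\unit]-[\tau]$.

A knot colored by $\unit$ can be erased. On $\tau$ the operators $E$ and $F$
vanish. By (C1), the double braiding of $\tau$ with a module of degree $c$ is the
scalar $e^{-2i\pi c}$, while the self-braiding, twist and dimension of $\tau$ are
trivial. So a knot colored by $\tau$ can be pulled off $\Gamma$ by crossing
changes, unknotted and erased, at the total cost of the factor $e^{-2i\pi s}$.
\end{proof}

\subsection{Compatible triples and their presentations}

\begin{defi}[Compatible triple]
A \emph{compatible triple} $(M,K,\sigma)$ consists of a $\cat$-colored link
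$K\subset M$ and a $\C/2\Z$-spin structure $\sigma$ on $M\setminus K$, such that
the color of each component $K_j$ has degree $c(K_j)$.
\end{defi}

\begin{defi}[Presentation]
A \emph{presentation} $P=(L,K,\sigma,x)$ consists of a link $L\cup K\subset S^3$,
a compatible triple $(S^3(L),K,\sigma)$, and a lift $x_i\in\C$ of the degree of
each component $L_i$ of $L$. It presents every triple diffeomorphic to
$(S^3(L),K,\sigma)$, and is considered up to isotopy.

It is \emph{computable} if no $x_i$ is an integer and if, in case $L=\emptyset$,
the link $K$ has a typical color. We then color each $L_i$ by $\Omega_{x_i}$ and
set
\[
 \Ev(P)=\Delta_+^{-b_+}\Delta_-^{-b_-}\,\RT'(L\cup K),
\]
where $b_+$ and $b_-$ count the positive and negative eigenvalues of the linking
matrix of $L$.
\end{defi}

\begin{defi}[Hopf stabilization]
Let $K_j$ have a typical color $V_\alpha$ and let $\beta\in\Cp$. Add to $K$ a
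small $0$-framed positive meridian of $K_j$, with color
$\frac{\qd(\alpha)}{-rq^{\alpha\beta}}[V_\beta]$. Replace $\sigma$ by
$\sigma+(\beta+1)\eta$, where $\eta$ is the intersection number with the small
disc bounded by this meridian. The new triple is a \emph{Hopf stabilization} of
$(M,K,\sigma)$.
\end{defi}

Up to diffeomorphism the result depends only on $j$ and $\beta$, and
stabilizations along components of $K$ commute. The new structure is not
integral if $\beta\notin\Z$. A stabilization can be performed in a presentation
without changing $L$ or $x$. By (C4) it preserves computability and the value of
$\Ev$.

\section{Moves on presentations}

\subsection{Blow-up}

\begin{defi}[Blow-up]
Let $\eps=\pm1$ and let $U\subset S^3\setminus(L\cup K)$ be an oriented unknot.
Give one full twist of sign $\eps$ to the ribbons which cross a spanning disc of
$U$, and add $U$ to $L$ with framing $\eps$. The twist extends to a
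diffeomorphism between the surgered manifolds \cite[Section 5.3]{GS}, which we
use to transport $\sigma$. It preserves the meridians of the old components,
hence their degrees. These components keep their lifts, and $U$ receives any
lift of its degree. This move is a \emph{blow-up}, and its inverse is a
\emph{blow-down}.
\end{defi}

By \eqref{E:char}, the degree of the new component is given by
\begin{equation}\label{E:new}
 \sum_{A\neq U}c(A)\lk(U,A)=1-\eps\,c(U).
\end{equation}

\begin{prop}\label{P:blow}
If $P'$ is a blow-up of $P$ and both are computable, then $\Ev(P')=\Ev(P)$.
\end{prop}

\begin{proof}
Expand the colors of the components of $P$. In each term, open a component of
$P$ with a typical color, away from the disc. The strands crossing the disc carry
a tensor product $W$ of colors and duals of colors, which has degree
$1-\eps c(U)$ by \eqref{E:new}. The full twist acts on $W$ by $\theta_W^\eps$,
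and $U$ acts by $\Delta_\eps\theta_W^{-\eps}$ by Proposition \ref{P:gauss}. So
$\RT'$ is multiplied by $\Delta_\eps$. Up to congruence the linking matrix gains
a diagonal block $(\eps)$, so $b_\eps$ increases by one and $b_{-\eps}$ is
unchanged.
\end{proof}

\begin{rem}[Threading]\label{R:thread}
Just before a blow-up along $U$, we may drag a short arc of any component $A$
across $U$. Since $U$ is not yet part of the link, this is an isotopy of the
presentation. It changes $\lk(U,A)$ by $\pm1$ and does not move the other
components. We call this \emph{threading} $A$.
\end{rem}

\subsection{Removal of a component}\label{SS:remove}
A blow-up along a small circle around two strands of $L_i$ changes a crossing of
$L_i$. A blow-up along a meridian of $L_i$ changes its framing by $\pm1$. So
finitely many blow-ups turn $L_i$ into an unknot with framing $1$, which can then
be blown down. We call this sequence of moves a \emph{removal} of $L_i$.

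\begin{theo}[{\cite{Ki,FR}; see \cite[Theorem 5.3.6]{GS}}]\label{T:kirby}
Let $L$ and $L'$ be unoriented framed links in $S^3$. Every diffeomorphism
$S^3(L)\to S^3(L')$ is isotopic to the one induced by some finite sequence of
isotopies, blow-ups and blow-downs leading from $L$ to $L'$.
\end{theo}

\begin{cor}\label{C:kirby}
Any two presentations of a compatible triple are joined by a finite sequence of
blow-ups and blow-downs.
\end{cor}

\begin{proof}
Apply Theorem \ref{T:kirby} to a diffeomorphism between the two presented
triples, and carry $K$ and $\sigma$ along the moves. We reach the second surgery
link $L'$. It remains to adjust the orientations and lifts of its components,
and to perform an isotopy of $(K,\sigma)$ in $S^3(L')$. A generic isotopy stays in
$S^3\setminus L'$, except at finitely many moments when $K$ crosses the core of a
filling torus. So it suffices to realize three changes, each involving a single
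component $L'_i$: reversing its orientation, changing its lift, and passing an
arc of $K$ through the core of its filling torus.

Remove $L'_i$. Its orientation and lift are no longer part of the data. Its
former core is now a curve in the complement of the surgery link, so passing an
arc of $K$ through that curve is an isotopy of the presentation. Perform this
isotopy if required. Then undo the removal, giving $L'_i$ the desired orientation
and lift when it is blown up again.
\end{proof}

\subsection{Deformation}

\begin{defi}[Deformation]
A \emph{deformation} of $P=(L,K,\sigma,x)$ is a link $J=J_1\cup J_2$ in
$S^3\setminus(L\cup K)$, together with a class $\xi\in H^1(S^3(L)\setminus J;\Z)$
equal to $1$ on the meridians of $J_1$ and $J_2$. Put $a_i=\xi(m_{L_i})$ and
\[
 P_t=(L,\ K\cup J,\ \sigma+t\xi,\ x+ta),\qquad
 \kappa=\bigl(1-e^{-2i\pi\sigma(J_1)}\bigr)\bigl(1-e^{-2i\pi\sigma(J_2)}\bigr),
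\]
where $J_1$ and $J_2$ are colored by $\omega_t$. The deformation is
\emph{generic} if $a_i\neq0$ whenever $x_i\in\Z$.
\end{defi}

For $\sigma+t\xi$, the components of $J$ have degree $t$, the components of $K$
keep their degrees, and $L_i$ has degree $x_i+ta_i$. So $P_t$ is a linear
combination of four presentations. If the deformation is generic, they are
computable for all small $t\neq0$.

\begin{prop}\label{P:limit}
For every deformation of a computable presentation $P$,
\[
 \lim_{t\to0}\Ev(P_t)=\kappa\,\Ev(P).
\]
\end{prop}

\begin{proof}
Compute $\RT'$ by opening a component of $L$ or, if $L=\emptyset$, a component of
$K$ with a typical color. By \eqref{E:V} and (C1), the matrices of crossings, cups
and caps depend continuously on the indices $\alpha\in\C$ of the colors
$V_\alpha$. The factors $\qd(x_i+ta_i+2k-1)$ are continuous at $t=0$ because
$x_i\notin\Z$. So the limit is obtained by adding $J_1$ and $J_2$, colored by
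$\omega_0$, to the link which defines $\Ev(P)$. Erase them one after the other
with Proposition \ref{P:omega}. They have degree $0$, so by \eqref{E:sigma} the
two numbers $s$ are congruent to $\sigma(J_1)$ and $\sigma(J_2)$ modulo $\Z$.
\end{proof}

\section{The invariant}

\subsection{Main theorem}
A compatible triple $(M,K,\sigma)$ is \emph{admissible} if $\sigma$ is not
integral or if $K$ has a typical color. The following is the main theorem of
\cite{BCGP}.

\begin{theo}\label{T:main}
Let $(M,K,\sigma)$ be an admissible triple.
\begin{enumerate}
\item If $\sigma$ is not integral, the triple has a computable presentation. If
$\sigma$ is integral, one of its Hopf stabilizations has a computable
presentation.
\item The number $\Ev(P)$ is the same for all computable presentations $P$ of the
triple and of its Hopf stabilizations. It is therefore an invariant
$\Nr(M,K,\sigma)$ of the diffeomorphism class of the triple.
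\end{enumerate}
\end{theo}

\subsection{Proof of the invariance}

\begin{proof}[Proof of Theorem \ref{T:main}, part (1)]
If $\sigma$ is integral, perform a Hopf stabilization with $\beta\notin\Z$. So
assume that $\sigma$ is not integral. Take any presentation, and a component $A$
of $L\cup K$ of non integral degree. By \eqref{E:new}, threading $A$ before a
blow-up changes the degree of the new component by $\pm c(A)$. Hence every
blow-up can be arranged to create a component of non integral degree. Make one
such blow-up, so that $L$ has a component of non integral degree. Then remove the
components of $L$ of integral degree one at a time, using only blow-ups of this
kind. This is possible because threading $A$ does not move the component being
removed. The resulting presentation is computable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}, part (2)]
Let $P$ and $P'$ be two computable presentations as in the statement. If $K$ has
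a typical color, apply to each of them the Hopf stabilization used for the other,
if any. Then apply to both one more stabilization with $\beta\notin\Z$. This does
not change $\Ev(P)$ or $\Ev(P')$. So in all cases we may assume that $P$ and $P'$
present the same triple and that $\sigma$ is not integral. By Corollary
\ref{C:kirby} there is a sequence of blow-ups and blow-downs
\[
 P=P^0,\ P^1,\ \dots,\ P^n=P'.
\]

Choose a component $A$ of $P$ of non integral degree. Let $J$ be the oriented
boundary of a thin annulus whose core is a meridian of $A$, with any framing, and
let $\xi$ be the intersection number with this annulus. This is a deformation of
$P$, and it is generic because $P$ is computable. The values of $\sigma$ on $J_1$
and $J_2$ are congruent to $\pm c(A)$ modulo $\Z$, so $\kappa\neq0$.

Carry $(J,\xi)$ along the sequence, using the diffeomorphisms attached to the
moves. This preserves $\kappa$, and each surgery component keeps its numbers $x_i$
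and $a_i$ as long as it exists. So a blow-down preserves genericity, and at a
blow-up along $U$ we only have to consider the new number $a_U=\xi(m_U)$. The
class $\xi$ vanishes on the parallel of $U$, which bounds a disc in the filling
torus. Thus
\[
 \eps\,a_U+\sum_{L_i\neq U}a_i\lk(U,L_i)+\lk(U,J)=0 .
\]
If this gives $a_U=0$, thread $J_1$ before the blow-up. This is an isotopy of
$J_1$ in the complement of $L\cup K\cup J_2$. It affects neither $\kappa$ nor the
old numbers $a_i$, and it makes $a_U=\pm1$.

We obtain generic deformations of $P^0,\dots,P^n$, all with the same $\kappa$,
such that $P^k_t$ and $P^{k+1}_t$ differ by a blow-up or a blow-down. For small
$t\neq0$ all the $P^k_t$ are computable, so Proposition \ref{P:blow} gives
$\Ev(P^0_t)=\Ev(P^n_t)$. Let $t$ tend to $0$ and apply Proposition \ref{P:limit}
at both ends. We get $\kappa\,\Ev(P)=\kappa\,\Ev(P')$, and $\kappa\neq0$.
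\end{proof}

\begin{thebibliography}{CGP3}

\bibitem[ADO]{ADO} Y. Akutsu, T. Deguchi, T. Ohtsuki,
\emph{Invariants of colored links},
J. Knot Theory Ramifications \textbf{1} (1992), 161--184.

\bibitem[BCGP]{BCGP} C. Blanchet, F. Costantino, N. Geer, B. Patureau-Mirand,
\emph{Non semi-simple $\slt$ quantum invariants, spin case},
arXiv:1405.3490.

\bibitem[CGP1]{CGP1} F. Costantino, N. Geer, B. Patureau-Mirand,
\emph{Quantum invariants of $3$-manifolds via link surgery presentations and
non-semi-simple categories}, J. Topol. \textbf{7} (2014), 1005--1053.

\bibitem[CGP2]{CGP2} F. Costantino, N. Geer, B. Patureau-Mirand,
\emph{Relations between Witten--Reshetikhin--Turaev and non semi-simple $\slt$
$3$-manifold invariants}, Algebr. Geom. Topol. \textbf{15} (2015), 1363--1386.

\bibitem[CGP3]{CGP3} F. Costantino, N. Geer, B. Patureau-Mirand,
\emph{Some remarks on the unrolled quantum group of $\slt$},
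J. Pure Appl. Algebra \textbf{219} (2015), 3238--3262.

\bibitem[DR]{DR} M. De Renzi,
\emph{Non-semisimple extended topological quantum field theories},
arXiv:1703.07573.

\bibitem[FR]{FR} R. Fenn, C. Rourke,
\emph{On Kirby's calculus of links}, Topology \textbf{18} (1979), 1--15.

\bibitem[GHP]{GHP} N. Geer, N. P. Ha, B. Patureau-Mirand,
\emph{Modified graded Hennings invariants from unrolled quantum groups and
modified integral}, arXiv:2006.12050.

\bibitem[GPT]{GPT} N. Geer, B. Patureau-Mirand, V. Turaev,
\emph{Modified quantum dimensions and re-normalized link invariants},
Compos. Math. \textbf{145} (2009), 196--212.

\bibitem[GS]{GS} R. Gompf, A. Stipsicz,
\emph{$4$-manifolds and Kirby calculus},
Grad. Stud. Math. \textbf{20}, Amer. Math. Soc., 1999.

\bibitem[Ki]{Ki} R. Kirby,
\emph{A calculus for framed links in $S^3$},
Invent. Math. \textbf{45} (1978), 35--56.

\bibitem[KM]{KM} R. Kirby, P. Melvin,
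\emph{The $3$-manifold invariants of Witten and Reshetikhin--Turaev for
$\mathfrak{sl}(2,\C)$}, Invent. Math. \textbf{105} (1991), 473--545.

\bibitem[RT]{RT} N. Reshetikhin, V. Turaev,
\emph{Invariants of $3$-manifolds via link polynomials and quantum groups},
Invent. Math. \textbf{103} (1991), 547--597.

\end{thebibliography}
\end{document}
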